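# Integral Spectra of Critical String Vacua from Noncritical Manifolds

Claude

*Autonomous unpublished manuscript*

### Charge Lattices, Singular Sets and the Existence of Critical Manifolds

**ABSTRACT**

Schimmrigk proposed that the massless spectrum of a Landau–Ginzburg vacuum can be read off from the singular sets of a higher dimensional weighted hypersurface. Here this is proved over the integers, for every transverse polynomial and in every dimension. The group of Ramond–Ramond charges has no torsion. Under the quantum symmetry it is a direct sum of cyclic modules, which are given explicitly by the Betti numbers of the hypersurface and of its singular sets. It follows that a Calabi–Yau threefold which describes such a vacuum has torsion-free cohomology. The other half of the proposal, the passage to a manifold of critical dimension, is shown to fail in general even when antigenerations are present: there is a vacuum with 73 generations and one antigeneration whose periods are not those of any Calabi–Yau threefold.

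## 1. Introduction

A Landau–Ginzburg vacuum of central charge $3D$ with more than $D+2$ fields does not define a Calabi–Yau hypersurface. Its superpotential defines instead a weighted hypersurface of higher dimension and positive first Chern class. Schimmrigk [1] proposed that this noncritical manifold carries the spectrum of the vacuum, with the antigenerations located on its singular sets. He also proposed that a manifold of critical dimension can be assembled from these sets when antigenerations are present. He verified both ideas in classes of examples.

Over the complex numbers the first idea is now understood. Vafa's count of states [2] has been given a geometric form [3–5], and Orlov [6] has shown that the category of graded matrix factorizations, the B-branes of the vacuum, embeds into the derived category of the hypersurface. For the second idea sufficient conditions are known [4,7].

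The Ramond ground states, however, are more than a vector space. They are spanned by a lattice of D-brane charges, and there may be further torsion charges which no count of states can detect. Walcher [8] asked for the full K-theory of Landau–Ginzburg orbifolds. Braun and Schäfer-Nameki [9] computed its complexification for Gepner models and expected that there is no torsion. Brown and Dyckerhoff [10] turned the question into one about the equivariant topology of the Milnor fibre. To my knowledge the torsion has been determined only in special cases, such as smooth hypersurfaces in projective space, where the Lefschetz theorem applies, and toric Calabi–Yau hypersurfaces of dimension three [11].

This article determines the charge group, together with the action of the quantum symmetry, for every transverse polynomial. The answer is formula (5) below. It requires neither a Fermat potential nor a geometric phase, and its only input is the collection of singular sets. The formula is stated in section 2 and proved in section 3. Section 4 shows that the correspondence between noncritical and critical manifolds is incomplete in both directions, and section 5 treats other orbifold groups.

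## 2. Noncritical Manifolds and their Charge Lattices

Let $W(z_1,\dots,z_n)$ be a polynomial of degree $d$ with positive weights $k_i<d$. It is assumed to be transverse, i.e. to have its only critical point at the origin. Put

$$X=\{W=0\}\subset\mathbb P_{(k_1,\dots,k_n)},\qquad F=\{W=1\}\subset\mathbb C^n .$$

The manifolds of [1] are those with

$$\sum_i k_i=Qd,\qquad D=n-2Q, \tag{1}$$

for a positive integer $Q$. The main result will not depend on this condition.

The vacuum is the orbifold by the group $G=\mathbb Z_d$ of $d$-th roots of unity, acting with weights $k_i$. Its even and odd charge groups are

$$\Lambda^\epsilon=K_G^\epsilon(\mathbb C^n,F),\qquad \epsilon=0,1. \tag{2}$$

By [10, Theorem 1.3] these are the topological K-groups, in the sense of Blanc [12], of the category of graded matrix factorizations of $W$. They are finitely generated modules over the representation ring $R(G)=\mathbb Z[t]/(t^d-1)$. Multiplication by the defining character $t$ is the quantum symmetry of the orbifold.

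For each divisor $m$ of $d$ let $G_m\subset G$ be the subgroup of order $m$, and let $n_m$ be the number of weights divisible by $m$. The corresponding coordinates span the fixed space of $G_m$. The restriction of $W$ to this space is again transverse, because at a fixed point $dW$ is an invariant covector. It defines the $\mathbb Z_m$-singular set $X_m\subset X$, with $X_1=X$. Let

$$r_m=\dim H^{n_m}(\mathbb C^{n_m},F^{G_m};\mathbb Q)^G .$$

The quotient $F^{G_m}/G$ is the complement of $X_m$ in its weighted projective space. Hence for $n_m\ge2$ the number $r_m$ is the primitive middle Betti number of $X_m$. It is $0$ for $n_m=1$ and $1$ for $n_m=0$. Averaging Lefschetz numbers over $G$ and inserting the Milnor numbers [13] gives

$$r_m=\frac{(-1)^{n_m}}{d}\sum_{l\mid d}\varphi(l)\prod_{i:\ \mathrm{lcm}(l,m)\mid k_i}\Big(1-\frac d{k_i}\Big), \tag{3}$$

where $\varphi$ is Euler's function. From these numbers and the cyclotomic polynomials $\Phi_m$ form

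$$P_j^\epsilon(t)=\prod_{m\mid d,\ \ n_m\equiv\epsilon\ (2),\ \ r_m\ge j}\Phi_m(t),\qquad j\ge 1. \tag{4}$$

The main result is the following.

**(A)** *For every transverse polynomial there is an isomorphism of $\mathbb Z[t]$-modules*

$$\Lambda^\epsilon\;\cong\;\bigoplus_{j\ge1}\mathbb Z[t]/(P_j^\epsilon). \tag{5}$$

*In particular there are no torsion charges, and the quantum symmetry is conjugate over $\mathbb Z$ to its rational canonical form.*

Consider first the main example of [1], the fivefold $\mathbb P_{(2,2,2,3,3,3,3)}[9]$. Here $(n_1,n_3,n_9)=(7,4,0)$ and $(r_1,r_3,r_9)=(72,6,1)$, the set $X_3$ being a cubic surface. Thus

$$\Lambda^1=\mathbb Z^{72},\qquad \Lambda^0=\mathbb Z[t]/(\Phi_3\Phi_9)\oplus\big(\mathbb Z[t]/(\Phi_3)\big)^5 .$$

The ranks $72=2+2\cdot35$ and $18=2+2\cdot8$ reproduce the 35 generations and 8 antigenerations. The formula also says how the twisted sectors are glued together: the sublattices annihilated by $\Phi_3$ and by $\Phi_9$ span a subgroup of index 9 in $\Lambda^0$.

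The lattice (2) is a direct summand of the K-theory of the noncritical manifold itself. Let $Z=\{W=0\}\subset\mathbb C^n$, and let $K^*_{orb}(X)=K^*_{S^1}(Z\setminus0)$ be the K-theory of orbifold bundles. For the class (1) one has, as abelian groups,

$$K^0_{orb}(X)\cong\Lambda^0\oplus\mathbb Z^{(Q-1)d},\qquad K^1_{orb}(X)\cong\Lambda^1 . \tag{6}$$

This is the topological form of Orlov's theorem [6]. It can be seen directly from the grade restriction rule of the linear sigma model [14], as follows.

Add a coordinate $z_0$ of weight $-d$ and put $\mathcal K^*=K^*_{S^1}(\mathbb C^{n+1},\{\mathrm{Re}\,z_0W>0\})$. Removing the subspace $z_0=0$ turns this group into $\Lambda^*$. Removing the subspace $z_1=\dots=z_n=0$ turns it into $K^*_{S^1}(\mathbb C^n\setminus0,\mathbb C^n\setminus Z)$, which is $K^*_{orb}(X)$ by the Thom isomorphism.

The Thom classes $\sigma_1,\sigma_2\in\mathcal K^0$ of the two subspaces restrict at the origin, up to units, to $1-t^d$ and $\prod(1-t^{k_i})$. Each therefore generates a free $\mathbb Z[t^{\pm1}]$-module. The two exact sequences show that both odd groups equal $\mathcal K^1$ and that the even groups are $\mathcal K^0/(\sigma_1)$ and $\mathcal K^0/(\sigma_2)$.

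Let $\mathcal K_w\subset\mathcal K^0$ consist of the classes which restrict to a combination of $1,t,\dots,t^{w-1}$. Division with remainder identifies the two quotients with $\mathcal K_d$ and $\mathcal K_{Qd}$. The second is the direct sum of the first and the span of $(Q-1)d$ consecutive classes $t^i\sigma_1$, which proves (6).

Together (5) and (6) show that the orbifold K-theory of every noncritical manifold is torsion-free. For the ambient spaces this was proved in [15].

The shape of (5) is modelled on Orlik's conjecture for the monodromy acting on the homology of $F$ [16]. That conjecture concerns a different group and a different operator, and it will not be used.

## 3. Derivation of the Lattice from the Singular Sets

Let $M$ be the mapping cone of $F\subset\mathbb C^n$, so that $\Lambda^\epsilon=\widetilde K^\epsilon_G(M)$. Since $F$ retracts equivariantly onto a compact manifold with boundary, $M$ has the homotopy type of a finite $G$-complex. By Milnor's theorem [13] each fixed set $M^{G_m}$ is homotopy equivalent to a wedge of spheres of the single dimension $n_m$. Nothing else about $W$ will be used.

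Fix $\epsilon$ and write $\Lambda=\Lambda^\epsilon$ and $P_j=P_j^\epsilon$. Let $\Gamma$ denote the right hand side of (5). The equivariant Chern character [17] identifies $\widetilde K^*_G(M)\otimes\mathbb C$ with $\bigoplus_{g\in G}\widetilde H^*(M^g;\mathbb C)^G$, where $t$ acts on the summand of $g$ by $t(g)$. Hence

$$\Lambda\otimes\mathbb Q=\bigoplus_{m\mid d}E_m,\qquad \dim_{\mathbb Q(\zeta_m)}E_m=\rho_m:=\begin{cases}r_m& n_m\equiv\epsilon\ (2),\\ 0&\text{otherwise,}\end{cases} \tag{7}$$

with $t$ acting on $E_m$ as a primitive $m$-th root of unity $\zeta_m$. This is (5) over $\mathbb Q$.

The integral statement takes four steps. I will present $\Lambda$ as a cokernel, show that the presentation is rigid, compute it at each maximal ideal of $\mathbb Z[t]$, and then exclude ideal classes.

**A presentation.** I use finite genuine $G$-spectra and the following standard facts [18].

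- Orbits $G/H_+$ are self-dual. Stable maps between them are integral combinations of composites of transfers and projections.
- Geometric fixed points agree with ordinary fixed points on spaces. They commute with cofibres, smash products and duals.
- A finite $G$-spectrum is connective, i.e. $\pi_i^H=0$ for all subgroups $H$ and all $i<0$, exactly when all its geometric fixed point spectra are connective.

Call a spectrum *elementary* if it is a retract of a finite wedge of orbits. This class is closed under duals and smash products. On it $K_G^1$ vanishes, and $K^0_G(G/G_h)=\mathbb Z[t]/(t^h-1)$.

For $h\mid d$ the character $t^h$ is trivial on $G_m$ exactly when $m\mid h$. By Möbius inversion the functions

$$\delta_h(m)=\begin{cases}1&m\mid h\\0&m\nmid h\end{cases} \tag{8}$$

form a basis of the integer valued functions on the divisors of $d$. There is therefore a virtual complex representation $U$ such that $n_m+1-\epsilon+2\dim_{\mathbb C}U^{G_m}$ is $0$ or $1$ for every $m$. It is essential here that $G$ is cyclic.

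Put $N=\Sigma^{1-\epsilon}S^U\wedge M$. The Thom isomorphism gives $K^1_G(N)\cong\Lambda$ as $R(G)$-modules. Each geometric fixed point spectrum of $N$ is now either a wedge of 0-spheres or a wedge of 1-spheres.

The next observation is familiar from the theory of weight structures [19]: *if a finite spectrum $C$ and its dual $C^\vee$ are both connective, then $C$ is elementary.* To see this, choose a finite wedge of orbits $B$ and a map $B\to C$ which is onto on every $\pi_0^H$. Its fibre $C'$ is connective. The connecting map $C\to\Sigma C'$ lies in $\pi^G_{-1}(C^\vee\wedge C')=0$, so $C$ is a retract of $B$.

Choose $B\to N$ in the same way and call its fibre $A$. Then $A$ is connective. So is $A^\vee$, because of the cofibre sequence $B^\vee\to A^\vee\to\Sigma N^\vee$. Thus $N$ is the cofibre of a map $f:A\to B$ of elementary spectra, and

$$\Lambda=\mathrm{coker}\big(\phi:\mathcal B\to\mathcal A\big),\qquad \mathcal A=K^0_G(A),\quad\mathcal B=K^0_G(B),\quad\phi=f^* . \tag{9}$$

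**Rigidity.** I claim that every $R(G)$-linear map $\psi:\mathcal B\to\mathcal A$ can be written as

$$\psi=x\phi+\phi y,\qquad x\in\mathrm{End}\,\mathcal A,\quad y\in\mathrm{End}\,\mathcal B. \tag{10}$$

Let $KU$ be the ring spectrum of equivariant K-theory. A map $A\to KU\wedge B$ induces a linear map $\mathcal B\to\mathcal A$, and every linear map arises in this way. It suffices to check this for two orbits. The linear maps $\mathbb Z[t]/(t^k-1)\to\mathbb Z[t]/(t^h-1)$ are the multiples of $1\mapsto(t^h-1)/(t^g-1)$, where $g=\gcd(h,k)$. This generator is restriction to $G_g$ followed by induction to $G_h$, and so it comes from a stable map.

Represent $\psi$ accordingly by a map $A\to KU\wedge B$. Each geometric fixed point spectrum of $N$ consists of spheres of one dimension, so those of $N\wedge N^\vee$ are wedges of 0-spheres. Hence $N\wedge N^\vee$ is elementary and $K^1_G(N\wedge N^\vee)=0$. This means that the composite

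$$\Sigma^{-1}N\to A\to KU\wedge B\to KU\wedge N$$

vanishes. Consequently the map $A\to KU\wedge N$ extends over $f$ to $B$. The extension lifts to a map $y:B\to KU\wedge B$, because $K^1_G(B\wedge A^\vee)=0$. The difference $\psi-yf$ then lifts to a map $x:A\to KU\wedge A$. Passing to K-theory gives (10).

**The local structure.** Let $\mathfrak m$ be a maximal ideal of $\mathbb Z[t]$ containing $t^d-1$, with local ring $L$ and residue field $\kappa$ of characteristic $p$. If $t$ has order $m_0$ in $\kappa^\times$, the cyclotomic polynomials in $\mathfrak m$ are the $\Phi_{m_0p^k}$. The ideals $(t^h-1)L$ are therefore totally ordered. Nonzero cyclic $L$-modules have local endomorphism rings, so the Krull–Schmidt–Azumaya theorem gives

$$\mathcal A_{\mathfrak m}=\bigoplus_{i=1}^aL/(\alpha_i),\qquad\mathcal B_{\mathfrak m}=\bigoplus_{l=1}^bL/(\beta_l).$$

Here all $\alpha_i,\beta_l$ are nonunits of the form $t^h-1$, ordered so that $\alpha_{i+1}\mid\alpha_i$ and $\beta_{l+1}\mid\beta_l$ in $L$.

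Put $\gamma_{il}=\alpha_i/\gcd(\alpha_i,\beta_l)$. A linear map $\mathcal B_{\mathfrak m}\to\mathcal A_{\mathfrak m}$ has entries $u_{il}\gamma_{il}$ with $u_{il}\in L$. Since each of the gcd's lies in $\mathfrak m$, the residues of the $u_{il}$ are coordinates on $\mathrm{Hom}(\mathcal B_{\mathfrak m},\mathcal A_{\mathfrak m})\otimes\kappa=\kappa^{ab}$. The cokernel of the map is presented by the $a\times(a+b)$ matrix

$$T(u)=\big(\,\mathrm{diag}(\alpha_i)\ \big|\ u_{il}\gamma_{il}\,\big).$$

Regard the $u_{il}$ for the moment as indeterminates. For $\Phi_m\in\mathfrak m$ let $a_m$ and $b_m$ count the $\alpha_i$ and the $\beta_l$ divisible by $\Phi_m$. Modulo $\Phi_m$ the first $a_m$ rows of $T(u)$ vanish outside $b_m$ columns, so the rank is at most $a-a_m+b_m$. Since $L[u]$ is factorial and $\Phi_m$ is prime in it, every minor of size $a-j$ is divisible by

$$\Delta_j=\prod_{\Phi_m\in\mathfrak m}\Phi_m^{\max(a_m-b_m-j,\,0)} .$$

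This bound is attained. Take the rows $j+1,\dots,a$. For row $j+l$ take column $l$ of the second block if $l\le b$, and column $j+l$ of the first block otherwise. Call the resulting minor $\Delta_j\,q_j(u)$. If $u_{j+l,l}=1$ and all other $u_{il}$ vanish, it equals

$$\prod_{l=1}^{a-j}\frac{\alpha_{j+l}}{\gcd(\alpha_{j+l},\beta_l)},$$

where $\beta_l=1$ for $l>b$. The prime $\Phi_m$ occurs here once for each $l$ with $b_m<l\le a_m-j$. Thus $q_j$ takes a unit value, and its reduction in $\kappa[u]$ is not zero.

Rigidity now shows that $\phi$ behaves like a generic map. Pass to the faithfully flat extension $L'=L[s]_{\mathfrak mL[s]}$, whose residue field $\kappa(s)$ is infinite. Consider

$$(x,y)\mapsto(1+x)\,\phi\,(1+y),$$

where $x$ and $y$ are endomorphisms of $\mathcal A\otimes L'$ and $\mathcal B\otimes L'$. Modulo the maximal ideal this is a polynomial map from a vector space to $\kappa(s)^{ab}$. By (10) its differential at the origin is onto, so the map is dominant. By Nakayama's lemma the invertibility of $1+x$ and $1+y$ is a nonempty open condition on the residues of $x$ and $y$. We can therefore choose both factors invertible and such that $q_j$ is a unit at $(1+x)\phi(1+y)$.

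This map has the same cokernel as $\phi$. The ideal of minors of size $a-j$ is the $j$-th Fitting ideal, which depends only on the cokernel. For $\phi$ it therefore equals $(\Delta_j)$, first over $L'$ and then, by faithful flatness, over $L$.

A matrix over a local domain whose ideals of minors are all principal has a Smith normal form. Indeed, one entry generates the ideal of all entries. It can be used to clear its row and column, and the remaining block again has principal ideals of minors. Hence

$$\Lambda_{\mathfrak m}\cong\bigoplus_{j=1}^aL/(\Delta_{j-1}/\Delta_j),\qquad\Delta_{j-1}/\Delta_j=\prod_{a_m-b_m\ge j}\Phi_m .$$

Comparison with (7) gives $\max(a_m-b_m,0)=\rho_m$, so $\Lambda_{\mathfrak m}\cong\Gamma_{\mathfrak m}$ for every $\mathfrak m$. The $P_j$ are monic, and therefore $\Lambda$ is torsion-free. Completing and taking the product over the ideals above $p$, we also obtain

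$$\Lambda_p\cong\Gamma_p\qquad\text{for every prime }p, \tag{11}$$

where the subscript denotes the tensor product with the $p$-adic integers.

**The global structure.** Relation (11) alone does not imply (5), since a nonprincipal ideal of $\mathbb Z[\zeta_m]$ is locally free. This possibility is excluded by a rationality property of (9), combined with the following arithmetic fact. The use of cyclotomic units in its proof goes back to Swan [20].

*Let $O\subset\prod_{m\in J}\mathbb Q(\zeta_m)$ be the image of $\mathbb Z[t]$, where $J$ is a set of divisors of $d$. If an invertible fractional ideal $I$ of $O$ is generated by vectors with rational entries, then $I$ is principal.*

To prove this, fix a prime $p$. At each maximal ideal over $p$ one of the rational generators generates $I$. The automorphisms $t\mapsto t^c$, with $c$ prime to $d$, fix the rational vectors. They permute transitively those maximal ideals over $p$ at which $t$ has a given order $m_0$, so one generator serves for all of these. These ideals involve only the components $m=m_0p^k$. The generators for the different $m_0$ can thus be assembled into a rational vector $v_p$ with $I_p=v_pO_p$.

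After dividing $I$ by a rational vector we may assume that, for every $p$, the entries of $v_p$ are $p$-adic units. For $p\nmid d$ the order $O_p$ is maximal, and so $I_p=O_p$. The group $O_p^\times$ is open. The Chinese remainder theorem therefore provides a single vector $v$ of positive integers prime to $d$ with $I_p=vO_p$ for all $p\mid d$.

By (8), $v$ is a product of vectors $(c^{\pm\delta_h(m)})_m$, with $c$ a positive integer prime to $d$. Compare $(c^{\delta_h(m)})_m$ with the element

$$1+t^h+\dots+t^{h(c-1)}\in O .$$

Its entry is $c$ if $m\mid h$ and a cyclotomic unit otherwise. In particular it is a unit of $O_p$ for all $p\mid d$. Hence there is a vector $\eta\in\prod\mathbb Z[\zeta_m]^\times$ with $vO_p=\eta O_p$ for all $p\mid d$. For the other primes $\eta O_p=O_p$. Thus $I=\eta O$, as claimed.

To apply this, write $A$ as a retract of a wedge of orbits $A'$, with inclusion $\iota$ and retraction $r$. Then $\Lambda$ is the quotient of $K_G^0(A')$ by the images of $(fr)^*$ and $1-(\iota r)^*$. It is generated by the classes $e_i$ of the trivial line bundles on the orbits of $A'$.

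Stable maps send trivial bundles to virtual permutation representations, whose characters are integers. In $E_m$ the class $e_i$ of an orbit $G/G_h$ vanishes unless $m\mid h$, and the defining relations among the remaining $e_i$ have integer coefficients. So each $E_m$ has a basis in which all $e_i$ have rational coordinates.

Use these bases to embed $\Gamma$ in $\bigoplus E_m$, sending the generator of its $j$-th summand to the sum of the $j$-th basis vectors of those $E_m$ with $\rho_m\ge j$. By (11) there are elements $g_p\in\prod_mGL(E_m\otimes\mathbb Q_p)$ with $\Lambda_p=g_p\Gamma_p$.

Let $O_j=\mathbb Z[t]/(P_j/P_{j+1})$, the order belonging to $J=\{m:\rho_m=j\}$. Any $j$ elements of $\Lambda$ have a determinant in each $E_m$ with $m\in J$. Let $I_j$ be the $O_j$-module generated by these vectors of determinants. The same construction applied to $\Gamma$ gives $O_j$, so

$$(I_j)_p=(\det g_p)_{m\in J}\,(O_j)_p .$$

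Thus $I_j$ is invertible. It is generated by determinants of the $e_i$, which are rational, and so $I_j=\eta_jO_j$ for some $\eta_j$.

Move $\Lambda$ by an element of $\prod GL(E_m)$ with determinants $\eta_j^{-1}$. The determinants of $g_p$ then lie in $\prod_j(O_j)_p^\times$, and we may take $g_p=1$ for almost all $p$.

For the remaining primes, units of $(O_j)_p$ lift to units of the semilocal ring $(\mathbb Z[t]/(P_j))_p$. Multiplying the $j$-th summand of $\Gamma_p$ by such a unit corrects the determinants with $\rho_m=j$ and leaves those with $\rho_m<j$ unchanged. Doing this for $j=1,2,\dots$ in turn, we reach $\det g_p=1$.

Finally, by strong approximation $\prod SL(E_m)$ is dense in its group of finite adelic points, while the stabilizer of $\prod_p\Gamma_p$ is open. There is therefore one element $g\in\prod SL(E_m)$ with $g\Gamma_p=\Lambda_p$ for all $p$. Then $g\Gamma=\Lambda$, which completes the proof of (A).

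## 4. Relation to Critical Manifolds

The first consequence of (A) restricts the manifolds which can describe a vacuum of this kind.

**(B)** *Suppose the derived category of a smooth projective variety $Y$ is equivalent, as a dg category, to the graded matrix factorizations of a transverse polynomial. Then $K^*(Y)$ is torsion-free. If $Y$ is a threefold, $H^*(Y,\mathbb Z)$ is torsion-free as well.*

Topological K-theory is an invariant of the dg category and agrees with ordinary K-theory on varieties [12]. So $K^*(Y)\cong\Lambda^*$, which gives the first assertion.

For a threefold the Atiyah–Hirzebruch spectral sequence degenerates. Classes of degree at most two lift to K-theory, and the other differentials have torsion image in $H^6=\mathbb Z$. Thus $H^5$ is a subgroup of $K^1$. An extension of $H^4$ by $H^6$ is a subgroup of $K^0$, and it is split by the index map. Hence $H^4$ and $H^5$ are torsion-free, and Poincaré duality gives the same for $H^3$ and $H^2$. This proves (B).

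In particular a Calabi–Yau threefold with torsion in $H_1$ or in $H^3$ is not, in this sense, the critical manifold of any member of the class (1), however large $Q$ is taken.

In the other direction, consider the configuration

$$\mathbb P_{(1,1,2,2,2,2,2)}[6], \tag{12}$$

which has $Q=2$ and $D=3$ and contains the tensor model $1^54^2$. Its singular set $X_2$ is a cubic threefold. Formula (3) gives $r_1=138$, $r_2=10$ and $r_3=r_6=1$, so that

$$\Lambda^0=\mathbb Z[t]/(\Phi_3\Phi_6),\qquad\Lambda^1=\big(\mathbb Z[t]/(t^2-1)\big)^{10}\oplus\mathbb Z^{128}.$$

This vacuum has one antigeneration and 73 generations. These are the Hodge numbers of $\mathbb P_5[3,3]$, so the spectrum is no obstacle to a geometric description. The role of the holomorphic three-form is played by the line $H^{4,1}(X)$, and a critical manifold should at least reproduce its periods. Even this is impossible.

**(C)** *Let $X$ be a member of (12) outside a countable union of proper subvarieties of the parameter space. Let $Y$ be any smooth projective threefold with trivial canonical bundle. Then every morphism of rational Hodge structures $\theta:H^5(X)(1)\to H^3(Y)$ vanishes on $H^{4,1}(X)$.*

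The idea is to degenerate $X$ until a cubic fourfold appears. The primitive cohomology of a very general cubic fourfold is an irreducible Hodge structure of rank 22, which is too large for a projective K3 surface [21]. Cubic fourfolds also occur as nongeometric K3 fibres in hybrid models [22].

Call the coordinates $x_1,x_2,y_1,\dots,y_5$ and put $(u_0,u_1,u_2)=(x_1^2,x_1x_2,x_2^2)$. Every sextic is a cubic $C(u,y)$. Thus $X$ is the intersection of a singular quadric and a cubic in $\mathbb P_7$, whose smooth analogues were studied in [23]. For general $C$ and small $s\neq0$ the varieties

$$X(s)=\{u_0u_2=s\,u_1^2,\ \ C=0\}$$

belong to (12), with potential $C(sx_1^2,x_1x_2,x_2^2,y)$.

Suppose (C) is false. The threefolds $Y$ form countably many algebraic families, and the locus of Hodge classes in an algebraic family is a countable union of algebraic varieties [24]. Hence some irreducible family of triples $(X,Y,\theta)$, with $\theta$ nonzero on $H^{4,1}$, dominates the parameter space of (12).

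Choose $C$ very general and restrict this family to a curve dominating the $s$-line. After a finite base change we obtain a projective family $Y(s)$ over a punctured curve, together with a morphism $\theta$ of variations of Hodge structure. Since $h^{5,0}(X)=0$ and $h^{4,1}(X)=1$, the kernel of $\theta$ has only the types $(3,2)$ and $(2,3)$.

Now blow up the sixfold $\{C=0\}$ along the cubic threefold $\{u=0\}$. The result maps to $\mathbb P_2$. Let $\widehat X(s)$ be the preimage of the conic $u_0u_2=su_1^2$. For $s\ne0$ it is a resolution of $X(s)$. The resolution adds to $H^5$ a direct summand of types $(3,2)$ and $(2,3)$, on which we extend $\theta$ by zero.

At $s=0$ the family is semistable. Its central fibre consists of two cubic fivefolds, each blown up along the cubic threefold, which meet in the very general cubic fourfold $\{u_0=u_2=C=0\}$. Let $H$ be the primitive cohomology of this fourfold. The fourth cohomology of both components is purely of type $(2,2)$, so the Mayer–Vietoris sequence embeds $H$ in $H^5(\widehat X(0))$. By the Clemens–Schmid sequence, specialization is injective in weights below five. Thus $H$ embeds in the limit mixed Hodge structure $H^5_{\lim}$.

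The limit of $\ker\theta$ has $\mathrm{Gr}^1_F=0$, whereas $H$ is irreducible and contains a class of type $(1,3)$. Therefore

$$H(1)\subset H^3_{\lim}(Y), \tag{13}$$

where $H(1)$ is irreducible of weight two and rank 22, with $h^{0,2}=1$.

To see that (13) is impossible I use the following results on degenerations with trivial canonical bundle [25,26].

- After a further base change, $Y(s)$ extends to a projective family $\mathcal Y$ with reduced central fibre $Y_0$, such that $(\mathcal Y,Y_0)$ is divisorially log terminal and $K_{\mathcal Y}$ is $\mathbb Q$-linearly trivial near $Y_0$.
- The fibre $Y_0$ has Du Bois singularities, so $H^3(Y_0)\to H^3_{\lim}(Y)$ is an isomorphism on $\mathrm{Gr}^0_F$.
- Each component $S$ of an intersection of $k+1$ components of $Y_0$ is normal of dimension $3-k$ and has rational singularities. It satisfies $K_S+\Delta\sim_{\mathbb Q}0$ for an effective $\mathbb Q$-divisor $\Delta$.

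By the second statement $H(1)$ is a composition factor of $H^3(Y_0)$. By the Mayer–Vietoris spectral sequence it is then a composition factor of $H^{3-k}(S)$ for one of these strata. Let $\widetilde S$ be a resolution. Because the singularities are rational, $H^{3-k}(S)\to H^{3-k}(\widetilde S)$ is an isomorphism on $\mathrm{Gr}^0_F$, so $H(1)$ occurs in $H^{3-k}(\widetilde S)$.

Comparing weights gives $k=1$. Thus $\widetilde S$ is a projective surface with $p_g\ge1$. By the third statement its plurigenera are at most one, so it is birational to a K3 surface or an abelian surface. Its transcendental cohomology then has rank at most 21 and cannot contain $H(1)$. This contradiction proves (C).

## 5. Generalization to Arbitrary Orbifold Groups

Section 3 used only that the group is cyclic and that each fixed set of $M$ is a wedge of spheres of one dimension. Formula (5) therefore holds for any finite cyclic group of weight preserving linear symmetries of $W$. In that case $d$ is replaced by the order of the group, $n_m$ is the dimension of the fixed space of $G_m$, and $r_m$ is given by its cohomological definition.

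For a general finite group $G$ of such symmetries, abelian or not, one obtains the following.

**(D)** *If the Sylow $p$-subgroups of $G$ are cyclic, then $K^*_G(\mathbb C^n,F)$ has no $p$-torsion.*

By Brauer's induction theorem, some integer prime to $p$ is, in $R(G)$, a sum of virtual characters induced from subgroups $C\times P$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. By the projection formula, restriction to these subgroups is jointly injective on $p$-torsion. Under the hypothesis they are all cyclic, so their charge groups are torsion-free.

The hypothesis cannot be dropped. For a prime $p\ge5$ take the Fermat hypersurface $Y=\mathbb P_{p-1}[p]$, and enlarge $\mathbb Z_p$ to $\mathbb Z_p\times\mathbb Z_p$ by the symmetry $z_j\mapsto\zeta_p^jz_j$, which acts freely on $Y$. The derivation of (6), carried out equivariantly for this symmetry, identifies the charge group with $K^*(Y/\mathbb Z_p)$. A nontrivial flat line bundle $\mathcal L$ on the quotient gives the nonzero torsion class $[\mathcal L]-1$.

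## 6. Conclusion

The idea that the singular sets of a noncritical manifold encode the spectrum of a critical vacuum holds in a stronger form than was proposed in [1]. For every transverse polynomial the Betti numbers of the manifold and of these sets determine the whole group of charges and the integral conjugacy class of the quantum symmetry. Neither torsion nor ideal classes occur. For the canonical orbifold projection this answers the question of [8] and confirms the expectation of [9], including the vacua which have no geometric phase.

The relation with manifolds of critical dimension is more limited. Calabi–Yau threefolds with torsion do not arise from the class (1), and a member of this class may have antigenerations without having a critical manifold.

Three questions are not settled here. Formula (5) does not describe the intersection form on the lattice. It does not show that every even charge of a $c=9$ vacuum is carried by a matrix factorization. Finally, a necessary and sufficient condition on the weights for the existence of a critical manifold remains to be found.
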